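\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newcommand{\nc}{\newcommand}
\nc{\sgn}{\operatorname{sgn}}
\nc{\supp}{\operatorname{supp}}
\nc{\ch}{\operatorname{ch}}
\nc{\fg}{\mathfrak g}
\nc{\fl}{\mathfrak l}
\nc{\fhg}{\hat{\fg}}
\nc{\fhh}{\hat{\mathfrak h}}
\nc{\fsl}{\mathfrak{sl}}
\nc{\fgl}{\mathfrak{gl}}
\nc{\osp}{\mathfrak{osp}}
\nc{\hrho}{\hat{\rho}}
\nc{\hD}{\hat{\Delta}}
\nc{\hW}{\hat{W}^{\#}}
\nc{\cR}{\mathcal R}
\nc{\cA}{\mathcal A}
\nc{\CO}{\mathcal O}
\nc{\veps}{\varepsilon}
\nc{\ZZ}{\mathbb Z}
\nc{\RR}{\mathbb R}
\nc{\ol}{\overline}
\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[Affine character formula]{A character formula for integrable
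modules of arbitrary atypicality over affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl denominator identity writes the denominator of an affine Lie
superalgebra as a sum of translates of the finite denominator. We extend it
from the trivial module to the integrable irreducible modules whose shifted
highest weight lies in an explicit region. These modules can have any degree
of atypicality and need not be tame, and the dual Coxeter number can be zero.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $\fg$ be one of the Lie superalgebras $\fsl(m|n)$ with $m\ne n$,
$\fgl(n|n)$ with $n\geq 2$ (type $A$), $\osp(m|2n)$ with $m\geq 2$, or
$F(4)$, $G(3)$, $D(2,1;a)$ with $a\in\RR$ (exceptional). Let $\fhg$ be the
corresponding untwisted affine Kac-Moody superalgebra, with Cartan subalgebra
$\fhh$, root system $\hD$ and minimal imaginary root $\delta$.

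The root system $\Delta$ of $\fg$ lies in a real space $E=E_+\oplus E_-$,
where the invariant form $(-,-)$ is positive definite on $E_+$ and negative
definite on $E_-$. For non-exceptional $\fg$ these spaces have the usual
orthogonal bases $\{\veps_i\}$, $\{\delta_j\}$ with
$(\veps_i,\veps_i)=-(\delta_j,\delta_j)=1$; both signs of the supertrace form
are allowed. For exceptional $\fg$ we choose the sign so that
$E_-=\RR\delta_1$, where $2\delta_1$ is a root. Put
$\hat E=E\oplus\RR\delta\oplus\RR\Lambda_0$. We write $\mu_\pm$ for the
component of $\mu\in\hat E$ in $E_\pm$, and $|x|^2=\pm(x,x)$ for $x\in E_\pm$.
Put
$$\Delta^{\#}:=\Delta_{\ol 0}\cap E_+,\quad \Delta_2:=\Delta_{\ol 0}\cap E_-,
\quad \hD^{\#}:=\Delta^{\#}+\ZZ\delta,\quad \hD_2:=\Delta_2+\ZZ\delta.$$
Let $\hW=W^{\#}\ltimes T$ be the Weyl group of $\hD^{\#}$, where $T$ consists
of translations. We call a $\fhg$-module {\em integrable} if $\fhg_\alpha$ acts
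locally nilpotently for all $\alpha\in\hD^{\#}$.

Fix sets of simple roots $\Pi$ and $\hat\Pi=\Pi\cup\{\alpha_0\}$ for $\fg$ and
$\fhg$, and a real Weyl vector $\hrho$. Let
$$\hat R:=\frac{\prod_{\alpha\in\hD_{\ol 0,+}}(1-e^{-\alpha})^{\dim\fhg_\alpha}}
{\prod_{\alpha\in\hD_{\ol 1,+}}(1+e^{-\alpha})},$$
and let $R$ be the same product taken over $\Delta_+$. When the dual Coxeter
number $h^{\vee}=(\hrho,\delta)$ is positive, M.~Gorelik \cite{G1} proved the
identity
\begin{equation}\label{denom}
\hat Re^{\hrho}=\sum_{t\in T}t(Re^{\hrho}),
\end{equation}
conjectured by V.~Kac and M.~Wakimoto \cite{KW1}. We show that the character of
a $\fg$-module can be inserted in the right-hand side.

Throughout, $\lambda\in\fhh^*\cap\hat E$ is such that the irreducible highest
weight module $L(\lambda)$ is integrable, and
$$\nu:=\lambda+\hrho,\qquad K:=(\nu,\delta)>0.$$

\subsection{}
\begin{thm}{thmA}
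Let $V$ be the irreducible $(\fg+\fhh)$-module of highest weight $\lambda$.
Assume that $|(\nu,\alpha)|<K$ for all $\alpha\in\Delta$, and that one of the
following holds:

(a) $\fg$ is of type $A$;

(b) $\fg=\osp(m|2n)$ and $2|(\nu,\delta_j)|<K$ for all $j$;

(c) $(\nu,\Delta_{2,+})\geq 0$;

(d) $\fg$ is exceptional and, for some $\eta\in\nu_-+\ZZ\delta_1$ with
$(\eta,\Delta_{2,+})\geq0$,
$$K>\tfrac12|\nu_--\eta|^2+
\max_{\alpha\in\Delta}\bigl((\nu_++\eta,\alpha)+\tfrac12|\alpha_+|^2\bigr).$$
Then
\begin{equation}\label{formA}
\hat Re^{\hrho}\ch L(\lambda)=\sum_{t\in T}t\bigl(Re^{\hrho}\ch V\bigr).
\end{equation}
\end{thm}

The inequalities in (b) are automatic if $\Delta_2$ is the symplectic part of
$\Delta_{\ol 0}$. For each $\fg$ and each fixed $\fg$-module $V$, the
hypotheses hold at all sufficiently large levels at which $L(\lambda)$ is
integrable. The strict inequality $|(\nu,\alpha)|<K$ cannot be replaced by the
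weak one, see~\ref{sharp}.

\subsection{}\label{levi}
In this theorem $\fg$ can be replaced by other Levi subalgebras. Let $\hat\Pi$
now be any set of simple roots obtained from $\Pi\cup\{\alpha_0\}$ by odd
reflections. Take $\zeta\in\hat E$ with $(\zeta,\hat\Pi)\geq0$ and
$(\zeta,\delta)>0$. The roots orthogonal to $\zeta$ form a finite set
$\Delta_\zeta$. Let $\fl\supset\fhh$ be the Levi subalgebra with this set of
roots, $R_\zeta$ its Weyl denominator, and $W_\zeta$ the Weyl group of
$\Delta_\zeta\cap\hD^{\#}$. Let $V$ be the irreducible $\fl$-module of highest
weight $\lambda$, and let $M_\zeta$ be the generalized Verma module induced
from $V$.

\subsubsection{}
\begin{thm}{thmB}
Assume that for all real roots $\alpha$
\begin{equation}\label{good}
(\zeta,\alpha)>0\ \Longrightarrow\ (\nu,\alpha)>0,
\end{equation}
and that one of the following holds:

(a) $\fg$ is of type $A$;

(b) $\fg=\osp(m|2n)$ and (\ref{good}) holds also for
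$\alpha\in\pm2\delta_j+\ZZ\delta$, for all $j$;

(c) $(\nu,\hD_{2,+})\geq0$.

\noindent Then $L(\lambda)$ is the only non-zero integrable quotient of
$M_\zeta$, and
\begin{equation}\label{formB}
\hat Re^{\hrho}\ch L(\lambda)=\sum_{w\in\hW/W_\zeta}\sgn(w)\,
w\bigl(R_\zeta e^{\hrho}\ch V\bigr).
\end{equation}
\end{thm}

Cases (a)--(c) of Theorem~\ref{thmA} correspond to $\zeta=\Lambda_0$. For
non-exceptional $\fg$ the freedom in the choice of $\zeta$ leaves essentially
only a restriction on $\nu_-$, see Corollary~\ref{coralc}.

\subsection{}
The denominator identities for $h^\vee=0$ and for twisted superalgebras were
proved in \cite{GR}, \cite{R}. The strongest extension of (\ref{denom}) known to
us is due to Gorelik and Kac \cite{GK}. Recall that $L(\lambda)$ is {\em tame}
if, for some choice of simple roots, the isotropic subspace responsible for its
atypicality is spanned by simple roots. In \cite{GK} the Kac-Wakimoto character
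formula of \cite{KW1}, \cite{KW2} is proved for tame modules of {\em maximal}
atypicality, provided that $h^\vee\neq0$ or $\fhg=A(n,n)^{(1)}$. For the other
superalgebras with $h^\vee=0$ it is proved there for vacuum modules. That paper
also treats typical modules and the defect one cases $A(0,n)^{(1)}$,
$C(n)^{(1)}$, $B(1,1)^{(1)}$; for the first two see also \cite{S}. For the
irreducibility of integrable quotients of vacuum modules compare \cite{GS}.

Our theorems go beyond these results in three directions.
\begin{itemize}
\item Tameness is not required, see~\ref{nontame}. Since the finite-dimensional
irreducible characters are known (see \cite{GrS} and the references in
\cite{CK}), formula (\ref{formA}) computes $\ch L(\lambda)$ whenever
$\dim V<\infty$.
\item The degree of atypicality is arbitrary. In particular, we obtain the
Kac-Wakimoto formula for intermediate degrees of atypicality, see~\ref{KWform}.
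\item The case $h^\vee=0$ is included. In~\ref{zero} we treat all maximally
atypical modules with tame finite-dimensional top over $\osp(2n+2|2n)^{(1)}$ and
$D(2,1;a)^{(1)}$. An extension of the formula of \cite{GK} to these
superalgebras was conjectured in \cite{KW3}, Sect.~4.
\end{itemize}
We do not compute the characters of all integrable modules: for a fixed level,
$\nu_-$ is restricted. We do not claim that the bound (d) is optimal, and we do
not consider the twisted superalgebras and the admissible modules studied in
\cite{GK}.

\subsection{}
As in \cite{G1}, \cite{GK}, we take an extremal exponent in the difference of
the two sides and reach a contradiction with the Casimir operator. The idea of
comparing expansions for different sets of simple roots is taken from
\cite{GK}; it parallels wall-crossing for meromorphic Jacobi forms \cite{DMZ}.
Condition (\ref{good}) is an analogue of the good range in cohomological
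induction \cite{V}, and of the hypothesis of the typical lemma in \cite{GrS}.
There are two new steps. We choose the exponent among all expansions at once,
so that it survives wall-crossing (Proposition~\ref{key}). We then replace the
quadratic Casimir function by a difference of convex functions adapted to $\nu$
(Section~\ref{app}).

\section{Chambers and expansions}\label{sect1}
We use the notation of~\ref{levi}. The real roots are the elements of
$\Delta+\ZZ\delta$, and an {\em isotropic root} always means a real one. The
lists of roots show that
\begin{equation}\label{lattice}
\alpha_-\in\textstyle\sum_j\ZZ\delta_j\ \text{ for each root }\alpha,\qquad
\beta_-\in\{\pm\delta_j\}_j\ \text{ for each isotropic root }\beta.
\end{equation}

\subsection{Chambers}\label{chambers}
The hyperplanes $\alpha^\perp$, for real roots $\alpha$, form a locally finite
arrangement in the half-space $\{\xi\in\hat E|\ (\xi,\delta)>0\}$. Chambers and
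closures are taken in this half-space. For a chamber $C$, let $Q^+(C)$ be the
monoid generated by the real roots which are positive on $C$; it contains
$\delta$. Let $\cR(C)$ be the ring of formal sums $\sum b_\mu e^\mu$ whose
support $\{\mu|\ b_\mu\neq0\}$ is contained in finitely many sets of the form
$\mu'-Q^+(C)$. Denote by $C_0$ the chamber of $\hat\Pi$. Formula (\ref{formB})
is understood in $\cR(C_0)$.

Let $\cA$ be the open convex cone in our half-space on which all roots in
$\hD_{2,+}$ are positive. Call a chamber {\em admissible} if it lies in $\cA$,
and {\em dominant} if, in addition, the roots in $\hD^{\#}_+$ are positive on
it. The group $\hW$ fixes $\delta$ and each vector in $E_-$. Hence it permutes
the admissible chambers and $(w\mu)_-=\mu_-$ for $w\in\hW$. Each admissible
chamber is $\hW$-conjugate to a dominant one.

A generic segment joining $C_0$ to a dominant chamber $C$ crosses only walls of
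isotropic roots, and each crossing is an odd reflection (see \cite{S}). Thus
$Q^+(C)$ is generated by a set of simple roots, which is a basis of $\ZZ\hD$.

\subsection{Linkage}\label{linkage}
Let $\CO$ be the smallest subset of $\hat E$ which contains $\nu$, is stable
under the reflections $s_\alpha$ in all non-isotropic roots, and contains
$\mu\pm\beta$ whenever $\mu\in\CO$ and $\beta$ is an isotropic root with
$(\mu,\beta)=0$. For $\mu\in\CO$ one has $(\mu,\delta)=K$ and
$(\mu,\mu)=(\nu,\nu)$.

We use the Kac-Kazhdan theorem (see \cite{KK}, and \cite{G3}, Sect.~4 for
superalgebras) in the following form. If $L(\mu-\hrho)$ is a subquotient of the
Verma module $M(\lambda)$, then $\mu$ is obtained from $\nu$ by a chain of steps
$x\mapsto x-r\alpha$, where $\alpha\in\hD_+$, $r\in\ZZ_{>0}$ and
$2(x,\alpha)=r(\alpha,\alpha)$. Since $K\neq0$, only real roots occur, so
$\mu\in\CO$. Inverting the unitriangular matrix of multiplicities, we get
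\begin{equation}\label{KK}
\supp(\hat Re^{\hrho}\ch M)\subset\CO\ \text{ for each quotient $M$ of }
M(\lambda).
\end{equation}

\subsection{Families}
A {\em family} $F$ is a collection of elements $F_C\in\cR(C)$, indexed by the
admissible chambers, such that for any two of them, $C$ and $C'$, which are
adjacent along a wall $\alpha^\perp$ one has
$$F_C=F_{C'}\ \text{ if }(\alpha,\alpha)\neq0,\qquad
(1+e^{-\alpha})(F_C-F_{C'})=0\ \text{ if }(\alpha,\alpha)=0.$$
The group $\hW$ acts on families by $(wF)_C:=w(F_{w^{-1}C})$. A family is
{\em skew-invariant} for a subgroup if $wF=\sgn(w)F$ for all $w$ in this
subgroup.

\subsubsection{}
\begin{lem}{wall}
Let $F$ be a family with $\supp F_{C_0}\subset\CO$.

(i) One has $\supp F_C\subset\CO$ for each admissible $C$.

(ii) Let $C,C'$ be adjacent along $\beta^\perp$ and let
$\mu\in\supp(F_C-F_{C'})$. Then $\beta$ is isotropic, $(\mu,\beta)=0$, and
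$\mu+\ZZ\beta\subset\supp F_C\cup\supp F_{C'}$.
\end{lem}
\begin{proof}
Take $C,C',\mu$ as in (ii), with $\beta$ positive on $C$, and suppose that
$\supp F_C\subset\CO$. By the definition of a family, $\beta$ is isotropic and
$\mu+\ZZ\beta\subset\supp(F_C-F_{C'})$. Since $-\beta$ is positive on $C'$, for
large $j$ the weight $\mu-j\beta$ is not in $\supp F_{C'}$, so it lies in
$\supp F_C\subset\CO$. Therefore $(\mu-j\beta,\mu-j\beta)$ is constant for large
$j$, that is $(\mu,\beta)=0$. It follows that $\mu\in\CO$. Hence
$\supp F_{C'}\subset\CO$. As $\cA$ is convex, (i) follows by induction on the
number of walls separating a chamber from $C_0$, and then (ii) holds for all
adjacent pairs.
\end{proof}

\subsection{The families $N$ and $P$}\label{NP}
Let $D_C\in\cR(C)$ be the expansion of $\hat Re^{\hrho}$ in $C$. To obtain it,
rewrite the finitely many factors $1\mp e^{-\alpha}$ with $\alpha$ negative on
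$C$ as $\mp e^{-\alpha}(1\mp e^{\alpha})$, and expand the denominators in
geometric series. Define the expansion $D^\zeta_C$ of $R_\zeta e^{\hrho}$ in the
same way.

The factors attached to a wall $\alpha^\perp$, with $\alpha$ indivisible,
contribute $(1+e^{-\alpha})^{-1}$ if $\alpha$ is isotropic. Otherwise they
contribute the polynomial $1-e^{-\alpha}$, which for odd $\alpha$ arises as
$(1-e^{-2\alpha})/(1+e^{-\alpha})$. The other factors have the same expansion on
both sides of the wall. Hence $D$ and $D^\zeta$ are families. The
skew-invariance of Weyl denominators (\cite{G1}, Lemma 1.5.1) means that $D$ is
$\hW$-skew-invariant and $D^\zeta$ is $W_\zeta$-skew-invariant.

Fix a non-zero integrable quotient $M$ of $M_\zeta$. Then $\ch M$ is
$\hW$-invariant, $\ch V$ is $W_\zeta$-invariant, and each
$x\in\supp(\ch M-\ch V)$ satisfies $(x,\zeta)<(\lambda,\zeta)$.

\subsubsection{}
\begin{lem}{lemNP}
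The formulas $N_C:=D_C\ch M$ and $P_C:=D^\zeta_C\ch V$ define families with
supports in $\CO$, which are skew-invariant for $\hW$ and $W_\zeta$
respectively. Moreover,

(i) $\supp N_C\subset\nu-Q^+(C)$ if $C$ is dominant;

(ii) for each admissible $C$ there is $u\in W_\zeta$ with
$\supp P_C\subset u\nu-Q^+(C)$.
\end{lem}
\begin{proof}
Let $C$ be dominant. Then $D_C$ is $e^{\rho_C}$, for some weight $\rho_C$, times
a series with constant term $1$ and support in $-Q^+(C)$. The positive even
roots for $C$ and $C_0$ coincide, so the product formula for $\ch M(\lambda)$
shows that $\ch M(\lambda)=e^\nu D_C^{-1}$ in $\cR(C)$. Thus
$$\supp\ch M\subset\supp\ch M(\lambda)\subset\nu-\rho_C-Q^+(C).$$
This gives $\ch M\in\cR(C)$ and (i). By $\hW$-invariance, $\ch M\in\cR(C)$ for
all admissible $C$. Hence $N$ is a skew-invariant family.

The same argument, with the Verma module over $\fl$, gives $\ch V\in\cR(C)$ and
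$\supp P_C\subset\nu-Q^+(C)$ whenever all even roots in $\Delta_\zeta\cap\hD_+$
are positive on $C$. Each admissible chamber is $W_\zeta$-conjugate to such a
chamber. Hence $P$ is a $W_\zeta$-skew-invariant family, and (ii) holds.

Finally, $P_{C_0}=\hat Re^{\hrho}\ch M_\zeta$. So the supports of $N$ and $P$
lie in $\CO$ by (\ref{KK}) and Lemma~\ref{wall}.
\end{proof}

\section{Proof of the character formula}\label{sect2}
We keep the notation of Section~\ref{sect1} and assume (\ref{good}). Conditions
(a)--(d) are not used before~\ref{quadr}.

\subsection{Notation}\label{nuprime}
Choose $\nu'\in W_\zeta\nu$ which is dominant for
$\Delta_\zeta\cap\hD^{\#}_+$. Since $W_\zeta$ fixes $\zeta$ and $E_-$, the
weight $\nu'$ satisfies (\ref{good}), and satisfies (b) or (c) if $\nu$ does.
In particular, $(\nu',\hD^{\#}_+)\geq0$. One has $\nu'_-=\nu_-$. For $\xi$ with
$(\xi,\delta)>0$ put
$$\kappa(\xi):=\min\{(\xi,\alpha)|\ \alpha\text{ is a real root},\
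(\zeta,\alpha)>0\}.$$
This number depends only on $\xi$ modulo $\RR\delta$, and (\ref{good}) gives
$\kappa(\nu')>0$.

\subsubsection{}
\begin{lem}{orbit}
For $w\in\hW$ and a dominant chamber $C$ one has $\nu'-w\nu'\in Q^+(C)$. If
$w\notin W_\zeta$, then $(\nu'-w\nu',\zeta)>0$.
\end{lem}
\begin{proof}
For a reduced decomposition $w=s_{\gamma_1}\cdots s_{\gamma_r}$ in $\hW$ one has
$$\nu'-w\nu'=\sum_{i=1}^r\langle\nu',\gamma_i^\vee\rangle\,
s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i,$$
and each summand is a non-negative multiple of a root in $\hD^{\#}_+$. The sum
lies in $\ZZ\hD$, because $\hW\lambda\subset\lambda+\ZZ\hD$ by integrability and
$\hW\hrho\subset\hrho+\ZZ\hD$ by \cite{G1}, 1.3.1. By~\ref{chambers} it lies in
$Q^+(C)$. If $w\notin W_\zeta$, take the least $i$ with $(\zeta,\gamma_i)>0$.
By (\ref{good}), the $i$-th summand has positive product with $\zeta$.
\end{proof}

\subsection{Support of the difference}
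Put
$$Y:=\sum_{w\in\hW/W_\zeta}\sgn(w)\,wP,\qquad Z:=N-Y.$$
By Lemma~\ref{lemNP} (ii), for each admissible $C$ we have
\begin{equation}\label{suppw}
\supp(wP)_C\subset w'\nu'-Q^+(C)\ \text{ for some }w'\in wW_\zeta.
\end{equation}
Take $\xi\in C$. For $y\in W^{\#}$ and the translation $t_\gamma\in T$ one has
$$(t_\gamma y\nu',\xi)=-\tfrac12K(\xi,\delta)|\gamma|^2+O(|\gamma|+1).$$
Hence each coefficient of $Y_C$ is a finite sum. The collection $Y$ is
$\hW$-skew-invariant. By Lemma~\ref{orbit}, $Y_C\in\cR(C)$ for dominant $C$, and
hence for all admissible $C$. The conditions on walls hold term by term.

Thus $Z$ is a $\hW$-skew-invariant family with supports in
$\CO\cap(\nu+\ZZ\hD)$. The right-hand side of (\ref{formB}) is $Y_{C_0}$, which
does not depend on $M$. So both assertions of Theorem~\ref{thmB} follow once we
show that $Z=0$.

\subsubsection{}
\begin{lem}{bound}
Let $C$ be dominant, $\mu\in\supp Z_C$ and $\xi\in\ol C$. Then
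$$(\nu'-\mu,\xi)\geq\max(0,\kappa(\xi)).$$
\end{lem}
\begin{proof}
Lemma~\ref{lemNP} (i), formula (\ref{suppw}) and Lemma~\ref{orbit} give
$\nu'-\mu\in Q^+(C)$, so $(\nu'-\mu,\xi)\geq0$.

Suppose that $\kappa(\xi)>0$. Then all roots $\alpha$ with $(\zeta,\alpha)>0$
are positive on $C$, and therefore $(Q^+(C),\zeta)\geq0$. We claim that
$(\nu'-\mu,\zeta)>0$. For the exponents of $(wP)_C$ with $w\notin W_\zeta$ this
follows from (\ref{suppw}) and Lemma~\ref{orbit}. Next, $D_C$ is the product of
$D_C^\zeta$ and a series $1+\sum b_xe^x$ with $(x,\zeta)<0$ for all $x$
occurring in it. In view of~\ref{NP}, each exponent $x$ of $N_C-P_C$ satisfies
$(x,\zeta)<(\nu,\zeta)=(\nu',\zeta)$. This proves the claim.

Hence $\nu'-\mu$ is a sum of real roots which are positive on $C$, and one of
them has positive product with $\zeta$. Thus $(\nu'-\mu,\xi)\geq\kappa(\xi)$.
\end{proof}

\subsection{Choice of an exponent}
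We would like to apply Lemma~\ref{bound} to a vector $\xi$ which depends on
$\mu$. For this $\mu$ must remain in the support when the chamber is moved
towards $\xi$.

\subsubsection{}
\begin{prop}{key}
Assume that $Z\neq0$, and let $\eta\in\nu_-+\sum_j\ZZ\delta_j$. There exists
$\mu\in\CO$ with the following property. Let $B$ be the set of isotropic roots
$\beta$ such that
$$(\mu,\beta)=(\mu_--\eta,\beta)=0.$$
For each $\xi\in\ol{\cA}$ orthogonal to $B$ there is $w\in\hW$ such that
$(w\xi,\hD^{\#}_+)\geq0$ and
\begin{equation}\label{keyineq}
(\nu'-w\mu,w\xi)\geq\max(0,\kappa(w\xi)).
\end{equation}
\end{prop}
\begin{proof}
Consider all pairs $(\mu,C)$, where $C$ is admissible and $\mu\in\supp Z_C$. By
(\ref{lattice}), $\mu_--\eta$ lies in the lattice $\sum_j\ZZ\delta_j$. Hence we
can choose a pair for which $|\mu_--\eta|$ is minimal.

Let $C_1,C_2$ be admissible chambers adjacent along $\beta^\perp$, where
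$\beta\notin B$. We claim that $e^\mu$ has the same coefficient in $Z_{C_1}$ and
in $Z_{C_2}$. If not, then by Lemma~\ref{wall} the root $\beta$ is isotropic,
$(\mu,\beta)=0$, and both weights $\mu\pm\beta$ lie in
$\supp Z_{C_1}\cup\supp Z_{C_2}$. Write $\beta_-=\pm\delta_j$. As
$\beta\notin B$, the coefficient of $\delta_j$ in $\mu_--\eta$ is a non-zero
integer. So one of the vectors $(\mu\pm\beta)_-$ is closer to $\eta$ than
$\mu_-$ is, contrary to the choice of $\mu$.

Now take a generic point $\xi_0\in C$. The half-open segment $[\xi_0,\xi)$ lies
in $\cA$ and crosses finitely many walls, one at a time. It does not meet
$\beta^\perp$ for $\beta\in B$, since $(\xi,\beta)=0\neq(\xi_0,\beta)$. The last
chamber $C'$ on this segment therefore satisfies $\xi\in\ol{C'}$ and
$\mu\in\supp Z_{C'}$. Choose $w\in\hW$ such that $wC'$ is dominant. By
skew-invariance $w\mu\in\supp Z_{wC'}$, and Lemma~\ref{bound} gives
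(\ref{keyineq}).
\end{proof}

In the rest of this section we assume that $Z\neq0$ and derive a contradiction.

\subsection{Cases (c) and (d)}\label{quadr}
In case (c) take $\eta=\nu_-$. In case (d) of Theorem~\ref{thmA} take
$\zeta=\Lambda_0$ and the given $\eta$; the inequality in (d) implies that
$(\eta,\alpha)<K$ for $\alpha\in\Delta_2$. In both cases
$K\Lambda_0+\eta\in\ol{\cA}$.

Take $\mu$ as in Proposition~\ref{key} and put $\xi:=\mu-\mu_-+\eta$. Then
$\xi\in\ol{\cA}$ and $(\xi,B)=0$. Since $w\xi=w\mu-(w\mu)_-+\eta$, we may rename
$w\mu,w\xi$ as $\mu,\xi$. The equality $(\mu,\mu)=(\nu',\nu')$ gives
$2(\nu'-\mu,\mu)=-(\nu'-\mu,\nu'-\mu)$, whence
$$2(\nu'-\mu,\xi)=|\nu_--\eta|^2-|\mu_--\eta|^2-|\nu'_+-\mu_+|^2.$$
By (\ref{keyineq}),
\begin{equation}\label{quadineq}
2\max(0,\kappa(\xi))\leq|\nu_--\eta|^2-|\nu'_+-\mu_+|^2.
\end{equation}

In case (c) this forces $\mu_+=\nu'_+$ and $\kappa(\xi)\leq0$. But then
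$\xi\in\nu'+\RR\delta$, so $\kappa(\xi)=\kappa(\nu')>0$, a contradiction.

In case (d) one has $\kappa(\xi)=K-(\mu_++\eta,\alpha)$ for some
$\alpha\in\Delta$. Combining (\ref{quadineq}) with the inequality
$2(\mu_+-\nu'_+,\alpha)\leq|\nu'_+-\mu_+|^2+|\alpha_+|^2$, we get
$$K\leq\tfrac12|\nu_--\eta|^2+(\nu'_++\eta,\alpha)+\tfrac12|\alpha_+|^2.$$
Since $\nu'_+\in W^{\#}\nu_+$ and $W^{\#}\Delta=\Delta$, this contradicts (d).

\subsection{Cases (a) and (b)}\label{convex}
We use the notation of Section~\ref{app}. By Lemma~\ref{exist}, applied to
$\nu'$, there is a $K$-function $\phi$ such that
$$(\nu')^\phi\in\ol{\cA},\qquad\kappa((\nu')^\phi)>0.$$
Take $\mu$ as in Proposition~\ref{key} for $\eta=\nu_-$, and put
$$\xi:=(\mu-\mu_-+\nu_-)^\phi.$$
Each $\beta\in B$ is orthogonal to $\mu-\mu_-+\nu_-$, so $(\xi,B)=0$ by
(\ref{phiu}). The vectors $\xi$ and $(\nu')^\phi$ have the same components in
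$E_-$ and in $\RR\Lambda_0$, so $\xi\in\ol{\cA}$. By Lemma~\ref{casimir} (ii),
replacing $\mu$ by $w\mu$ replaces $\xi$ by $w\xi$ modulo $\RR\delta$. Hence we
may assume that (\ref{keyineq}) holds with $w=1$.

Put $a_i=(\nu',\veps_i)$, $b_j=(\nu',\delta_j)$, $x_i=(\mu,\veps_i)$ and
$y_j=(\mu,\delta_j)$. Then
$$(\nu'-\mu,\xi)=K(\nu'-\mu,\Lambda_0)+\sum_i\phi(x_i)(a_i-x_i)
-\sum_j\phi(b_j)(b_j-y_j).$$
By Lemma~\ref{casimir} (i) one has $\Phi(\mu)=\Phi(\nu')$, that is
$$K(\nu'-\mu,\Lambda_0)=\sum_i\bigl(f(x_i)-f(a_i)\bigr)
-\sum_j\bigl(f(y_j)-f(b_j)\bigr).$$
Therefore
$$(\nu'-\mu,\xi)=-\sum_i\int_{x_i}^{a_i}\bigl(\phi(t)-\phi(x_i)\bigr)dt
-\sum_j\int_{b_j}^{y_j}\bigl(\phi(t)-\phi(b_j)\bigr)dt.$$
All these integrals are non-negative, because $\phi$ is non-decreasing. By
(\ref{keyineq}) they all vanish and $\kappa(\xi)\leq0$. Since $\phi$ is
continuous, we get $\phi(x_i)=\phi(a_i)$ for all $i$. Thus $\xi=(\nu')^\phi$ and
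$\kappa(\xi)>0$, a contradiction.

This completes the proof of Theorems~\ref{thmA} and~\ref{thmB}.\qed

\section{Applications and examples}
Since the whole family $Z$ vanishes, it suffices to verify the hypotheses of
Theorem~\ref{thmA} for one choice of $\Pi$; formula (\ref{formA}) then holds for
every choice.

\subsection{The Kac-Wakimoto formula}\label{KWform}
Let $V$ be a finite-dimensional tame $\fg$-module. This means that, for a
suitable $\Pi$, there is a set $S\subset\Pi$ of mutually orthogonal isotropic
roots with $(\nu,S)=0$, whose cardinality is the degree of atypicality of $V$.
By \cite{CHR}, \cite{CK}, \cite{GK}, there is a positive integer $j$ such that
$$jRe^{\hrho}\ch V=\sum_{w\in W}\sgn(w)\,
w\Bigl(\frac{e^\nu}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr),$$
where $W$ is the Weyl group of $\fg$. Hence, under the hypotheses of
Theorem~\ref{thmA}, for any cardinality of $S$ one has
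\begin{equation}\label{KW}
j\hat Re^{\hrho}\ch L(\lambda)=\sum_{w\in W\ltimes T}\sgn(w)\,
w\Bigl(\frac{e^\nu}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).
\end{equation}

\subsubsection{}
Let $h^\vee>0$ and $\lambda=0$, and choose $\Pi$ as in \cite{G1}, 2.2, so that
$(\hrho,\hat\Pi)\geq0$. For $\fg\neq B(n,n)$ one has $(\hrho,\alpha_0)>0$, and
Theorem~\ref{thmA} (c) gives (\ref{denom}). For $B(n,n)$ we use
Theorem~\ref{thmB} (c) with $\zeta=\hrho$. Here $\Delta_\zeta$ is the root
system of $\osp(2n|2n)$. Its denominator identity \cite{G2} turns (\ref{formB})
into the equivalent form of (\ref{denom}) given in \cite{G1}, 2.1.

\subsection{Conditions on $\nu_-$}
The first assumption in the next statement follows from integrability if
$(\alpha,\alpha)\geq0$ for all $\alpha\in\hat\Pi$.

\subsubsection{}
\begin{cor}{coralc}
Let $\fg$ be non-exceptional and let $(\nu,\hD^{\#}_+)\geq0$. Assume that
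$|(\nu,\delta_i-\delta_j)|<K$ for all $i,j$ in type $A$, and that
$2|(\nu,\delta_j)|<K$ for all $j$ in the orthosymplectic case. Then, after odd
reflections which do not change $\nu$, Theorem~\ref{thmB} applies to
$L(\lambda)$ for a suitable $\zeta$.
\end{cor}
\begin{proof}
Let $I$ be the convex hull of the numbers $(\nu,\delta_j)$, together with their
negatives in the orthosymplectic case. Its length is less than $K$. Take the
$K$-function $\phi$ attached in~\ref{intervals} to the intervals $I+sK$,
$s\in\ZZ$, and put $\zeta:=\nu^\phi$. By (\ref{phiu}), condition (\ref{good})
holds, as does (b) in the orthosymplectic case. Moreover,
$(\zeta,\hD^{\#}_+)\geq0$ and $(\zeta,\Delta_2)=0$, so $\zeta$ is non-negative
on all positive even roots.

Move from a generic point of $C_0$ towards $\zeta$ along a segment. Each wall
crossed has the form $\beta^\perp$ with $\beta\in\hD_+$ and $(\zeta,\beta)<0$.
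Hence $\beta$ is isotropic and $(\nu,\beta)<0$. The odd reflection in such a
root does not change the shifted highest weight of $L(\lambda)$. The last
chamber contains $\zeta$ in its closure.
\end{proof}

\subsection{Zero dual Coxeter number}\label{zero}
Let $\fg=\osp(2n+2|2n)$ with $\Delta^{\#}=D_{n+1}$, or $\fg=D(2,1;a)$. The
defect of $\fg$ is $n$ in the first case and $1$ in the second. Assume that the
top $V$ of $L(\lambda)$ is finite-dimensional, tame and maximally atypical, and
take $S\subset\Pi$ as in~\ref{KWform}.

Odd reflections in roots of $S$ preserve the condition $(\nu,S)=0$. For
$\osp(2n+2|2n)$ they interchange the two members of $n$ disjoint adjacent pairs
in the $\veps\delta$-sequence of $\Pi$, so they can make this sequence
alternating. For $D(2,1;a)$ at most one reflection is needed to make all roots
in $\Pi$ isotropic. Thus we may assume that $\hat\Pi$ consists of isotropic
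roots. Then we take $\hrho=0$, so $\nu=\lambda$.

\subsubsection{}
\begin{prop}{propzero}
Either (\ref{formA}) holds, and hence so does (\ref{KW}), or $\lambda$ is
orthogonal to all roots of $\hat\Pi$ except one. In the latter case
(\ref{formB}) holds with $\zeta=\lambda$; it reads
$$\hat R\ch L(\lambda)=\sum_{w\in\hW/W_\lambda}\sgn(w)\,w(R_\lambda e^\lambda).$$
\end{prop}
\begin{proof}
If $\lambda$ is orthogonal to all simple roots except one, then
$(\lambda,\hat\Pi)\geq0$, since $K>0$. Theorem~\ref{thmB} (c) applies with
$\zeta=\lambda$, and the corresponding $\fl$-module is one-dimensional. It
remains to prove the alternative. Put $a_i=(\lambda,\veps_i)$ and
$b_j=(\lambda,\delta_j)$.

Let $\fg=\osp(2n+2|2n)$ with $n\geq2$. Then
$$\hat\Pi=\{\delta-\veps_1-\delta_1,\ \veps_1-\delta_1,\ \delta_1-\veps_2,\
\ldots,\ \veps_n-\delta_n,\ \delta_n\pm\veps_{n+1}\}.$$
As $\dim V<\infty$, one has $a_1\geq\dots\geq a_n\geq|a_{n+1}|$ and
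$b_1\leq\dots\leq b_n\leq0$. The set $S$ contains $\veps_1-\delta_1$ or
$\delta_1-\veps_2$, so $b_1\geq a_2\geq0$. Thus all $b_j$ vanish, and $a_i=0$
for $i\geq2$. Integrability gives $a_1\leq K$. If $a_1<K$, Theorem~\ref{thmA}
applies. If $a_1=K$, then $\lambda$ is orthogonal to all simple roots except
$\veps_1-\delta_1$.

Let $\fg=D(2,1;a)$; this includes $\osp(4|2)$. We use the coordinates in which
$\Delta^{\#}=\{\pm2\veps_1,\pm2\veps_2\}$ and $\hat\Pi$ consists of
$\alpha_0=\delta-\veps_1-\veps_2-\delta_1$ and
$$\beta_1=\delta_1+\veps_1-\veps_2,\qquad\beta_2=\delta_1-\veps_1+\veps_2,\qquad
\beta_3=\veps_1+\veps_2-\delta_1.$$
One has $0\leq2a_i\leq K$ and $\lambda_-\in\ZZ_{\geq0}\delta_1$, so $b_1\leq0$.
If $b_1=0$, then $(\lambda,S)=0$ gives $a_1=a_2$. In this case either $2a_1<K$
and Theorem~\ref{thmA} (c) applies, or $\lambda$ is orthogonal to
$\alpha_0,\beta_1,\beta_2$.

Suppose that $b_1<0$. By symmetry we may assume that $(\lambda,\beta_1)=0$, that
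is $b_1=a_2-a_1$. Then $(\lambda,\beta_2)\neq0$, so $\lambda-\beta_2$ is a
weight of $L(\lambda)$. If $2a_1=K$, the reflection in $\delta-2\veps_1$ takes
this weight to $\lambda+\alpha_0$, which is impossible. Hence
$|(\lambda,\alpha)|\leq2a_1<K$ for all $\alpha\in\Delta$. So (\ref{good}) holds
for $\zeta=\Lambda_0$, and we can take $\nu'=\lambda$.

Assume that $Z\neq0$, and take $\mu$ as in Proposition~\ref{key} for $\eta=0$.
Since $(\lambda,\beta_1)=0$, each element of $\CO$ is orthogonal to some
isotropic root. Let $\gamma$ be such a root for $\mu$, and let $\xi$ be the
point of $\mu+\RR\gamma$ with $\xi_-=0$. Then $\xi\in\ol{\cA}$. Also
$(\xi,B)=0$, since either $\xi=\mu$ or $B$ is empty. Rename $w\mu,w\xi,w\gamma$
as $\mu,\xi,\gamma$. The numbers $(\xi,\veps_1)$, $(\xi,\veps_2)$ lie in
$[0,K/2]$, and their sum or difference lies in $K\ZZ$ because $(\xi,\gamma)=0$.
Hence they are equal. Using $(\mu,\xi)=(\xi,\xi)=(\lambda,\lambda)$ we find
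$$2(\lambda-\mu,\xi)=|\lambda_-|^2-|\lambda_+-\xi_+|^2.$$
Since $(\lambda,\beta_1)=(\beta_1,\beta_1)=0$, the distance from $\lambda_+$ to
the line $(\veps_1-\veps_2)^\perp\subset E_+$ equals $|\lambda_-|$. This line
contains $\xi_+$. So (\ref{keyineq}) implies that $\kappa(\xi)\leq0$ and that
$\xi_+$ is the orthogonal projection of $\lambda_+$ to this line. But then
$a_2\leq(\xi,\veps_1)\leq a_1$, and $\kappa(\xi)=K-2(\xi,\veps_1)>0$, a
contradiction.
\end{proof}

\subsection{A non-tame example}\label{nontame}
Let $\fg=\fgl(2|2)$ and
$\Pi=\{\veps_1-\veps_2,\veps_2-\delta_1,\delta_1-\delta_2\}$. For integers $p,K$
with $2\leq p\leq K-2$ take
$$(\nu,\veps_1)=(\nu,\delta_2)=p,\qquad(\nu,\veps_2)=(\nu,\delta_1)=0.$$
Put $\beta_1=\veps_2-\delta_1$ and $\beta_2=\veps_1-\delta_2$. After any chain
of odd reflections the shifted highest weight has the form
$\nu+i\beta_1+j\beta_2$ with $i,j\in\{0,1\}$, and the only roots orthogonal to
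it are $\pm\beta_1,\pm\beta_2$. Its products with $\veps_1-\veps_2$ and
$\delta-\veps_1+\veps_2$ are positive integers. Each of these two roots becomes
simple after odd reflections, so $L(\lambda)$ is integrable.

The vector $\beta_2-\beta_1=(\veps_1-\veps_2)+(\delta_1-\delta_2)$ is a sum of
two positive even roots lying outside the span of $\beta_1,\beta_2$. Hence no
set of simple roots in our class meets both $\{\pm\beta_1\}$ and
$\{\pm\beta_2\}$, and $L(\lambda)$ is not tame. Theorem~\ref{thmA} (a) gives its
character.

\subsection{The boundary}\label{sharp}
Let $\fg=\fsl(2|1)$, $\Pi=\{\veps_1-\veps_2,\veps_2-\delta_1\}$, $K=2$, and
$(\nu,\alpha)=1$ for both $\alpha\in\Pi$. Then
$\max_{\alpha\in\Delta}|(\nu,\alpha)|=K$ and $(\lambda,\alpha_0)=0$. The odd
reflection in $\alpha_0$ does not change $\lambda$ and makes
$\delta-\veps_1+\veps_2$ simple, which shows that $L(\lambda)$ is integrable.
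The module $V$ is typical, so the right-hand side of (\ref{formA}) is
$\sum_{w\in\hW}\sgn(w)e^{w\nu}$. It does not contain $e^{\nu-\alpha_0}$. On the
left-hand side this term has coefficient $-1$, because $\lambda-\alpha_0$ is not
a weight of $L(\lambda)$. Thus (\ref{formA}) fails.

\section{Appendix}\label{app}
Here we prove the two lemmas needed in~\ref{convex}. Let $\fg$ be
non-exceptional. Let $U$ be the set of vectors $\veps_i+s\delta$,
$\delta_j+s\delta$ with $s\in\ZZ$, together with their negatives if $\fg$ is
orthosymplectic. Put $U_-:=U\cap(E_-+\RR\delta)$. Each real root is a positive
multiple of some $u-v$ with $u,v\in U$; for a root in $\hD_2$ one has
$u,v\in U_-$.

\subsection{Deformed Casimir functions}
A {\em $K$-function} is a continuous non-decreasing function $\phi:\RR\to\RR$
with $\phi(x+K)=\phi(x)+K$, which is required to be odd if $\fg$ is
orthosymplectic. Let $f$ be a primitive of $\phi$. For $\mu\in\hat E$ with
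$(\mu,\delta)=K$ put
$$\begin{array}{l}
\Phi(\mu):=K(\mu,\Lambda_0)+\sum_if((\mu,\veps_i))-\sum_jf((\mu,\delta_j)),\\[4pt]
\mu^\phi:=K\Lambda_0+\sum_i\phi((\mu,\veps_i))\veps_i
-\sum_j\phi((\mu,\delta_j))\delta_j.
\end{array}$$
For $\phi(x)=x$ the function $\Phi$ is $\frac12(\mu,\mu)$ up to an additive
constant. The derivative of $\Phi$ at $\mu$ in a direction
$\gamma\in\delta^\perp$ is $(\mu^\phi,\gamma)$, and
\begin{equation}\label{phiu}
(\mu^\phi,u)=\phi((\mu,u))\ \text{ for all }u\in U.
\end{equation}

\subsubsection{}
\begin{lem}{casimir}
(i) The function $\Phi$ is constant on $\CO$.

(ii) One has $w(\mu^\phi)-(w\mu)^\phi\in\RR\delta$ for all $w\in\hW$.
\end{lem}
\begin{proof}
Let $\alpha=u-v$ be proportional to a real root. Take $\mu$ with
$(\mu,\delta)=K$ and $(\mu,\alpha)=0$, and put $y=(\mu,u)=(\mu,v)$. By
(\ref{phiu}),
$$\frac{d}{dt}\Phi(\mu+t\alpha)=\phi(y+t(\alpha,u))-\phi(y+t(\alpha,v)).$$
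If $\alpha$ is isotropic, then $(\alpha,u)=(\alpha,v)$, so $\Phi$ is constant on
$\mu+\RR\alpha$. Otherwise $(u,u)=(v,v)$, so $(\alpha,u)=-(\alpha,v)$ and the
derivative is an odd function of $t$. Hence $\Phi$ is $s_\alpha$-invariant. This
proves (i). Differentiating the identity $\Phi(w\mu)=\Phi(\mu)$ we get
$((w\mu)^\phi,w\gamma)=(\mu^\phi,\gamma)$ for all $\gamma\in\delta^\perp$, which
gives (ii).
\end{proof}

\subsection{Choice of $\phi$}\label{intervals}
Consider a collection of pairwise disjoint compact intervals in $\RR$, where
points are allowed. Suppose that it is stable under translation by $K$, with
finitely many orbits, and stable under $x\mapsto-x$ in the orthosymplectic case.
Let $\chi$ be the indicator function of the complement of their union. Then
$$\phi(x):=K\int_0^x\chi(t)\,dt\Big/\int_0^K\chi(t)\,dt$$
is a $K$-function. For $x<y$ one has $\phi(x)=\phi(y)$ if and only if $x$ and
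$y$ lie in the same interval.

\subsubsection{}
\begin{lem}{exist}
Assume that $\nu$ satisfies (\ref{good}) and condition (a) or (b) of
Theorem~\ref{thmB}. Then there is a $K$-function $\phi$ with
$\nu^\phi\in\ol{\cA}$ and $\kappa(\nu^\phi)>0$.
\end{lem}
\begin{proof}
Let $u,v\in U$, with at least one of them in $U_-$. Then $u-v$ is a real root,
or a multiple of $\delta$, or one of the additional vectors in (b). Hence
\begin{equation}\label{order}
(\zeta,u)>(\zeta,v)\ \Longrightarrow\ (\nu,u)>(\nu,v).
\end{equation}
For each $c\in(\zeta,U_-)$ let $I_c$ be the convex hull of the finite set
$$\{(\nu,u)|\ u\in U_-,\ (\zeta,u)=c\}.$$
By (\ref{order}) these intervals are disjoint, and for each $u\in U$ the
condition $(\nu,u)\in I_c$ forces $(\zeta,u)=c$. The collection $\{I_c\}$ has
the symmetries required in~\ref{intervals}. Let $\phi$ be the corresponding
$K$-function.

Let $\alpha$ be a real root, and write it as a positive multiple of $u-v$. If
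$(\zeta,\alpha)>0$, then $(\nu,u)>(\nu,v)$ by (\ref{good}), and these two
numbers do not lie in the same $I_c$. By (\ref{phiu}), $(\nu^\phi,\alpha)>0$.
Thus $\kappa(\nu^\phi)>0$. If $\alpha\in\hD_2$ and $(\zeta,\alpha)=0$, then
$(\nu,u)$ and $(\nu,v)$ lie in the same $I_c$, so $(\nu^\phi,\alpha)=0$. Since
$(\zeta,\hD_{2,+})\geq0$, we conclude that $\nu^\phi\in\ol{\cA}$.
\end{proof}

\begin{thebibliography}{MMMM}

\bibitem[CHR]{CHR} M.~Chmutov, C.~Hoyt, S.~Reif, {\em Kac-Wakimoto character
formula for the general linear Lie superalgebra}, arXiv:1310.3798.

\bibitem[CK]{CK} S.-J.~Cheng, J.-H.~Kwon, {\em Kac-Wakimoto character formula
for ortho-symplectic Lie superalgebras}, arXiv:1406.6739.

\bibitem[DMZ]{DMZ} A.~Dabholkar, S.~Murthy, D.~Zagier, {\em Quantum black holes,
wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem[G1]{G1} M.~Gorelik, {\em Weyl denominator identity for affine Lie
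superalgebras with non-zero dual Coxeter number}, J. Algebra {\bf 337} (2011).
Section numbers refer to the arXiv version of November 2009.

\bibitem[G2]{G2} M.~Gorelik, {\em Weyl denominator identity for
finite-dimensional Lie superalgebras}, in: Highlights in Lie algebraic methods,
Progr. Math. {\bf 295}, Birkh\"auser, 2012.

\bibitem[G3]{G3} M.~Gorelik, {\em Irreducibility of Verma modules for
symmetrizable Kac-Moody superalgebras}, arXiv:2610.06109.

\bibitem[GK]{GK} M.~Gorelik, V.~G.~Kac, {\em Characters of (relatively)
integrable modules over affine Lie superalgebras}, Japan. J. Math. {\bf 10}
(2015), 135--235.

\bibitem[GR]{GR} M.~Gorelik, S.~Reif, {\em A denominator identity for affine Lie
superalgebras with zero dual Coxeter number}, Algebra Number Theory {\bf 6}
(2012).

\bibitem[GS]{GS} M.~Gorelik, V.~Serganova, {\em Integrable modules over affine
Lie superalgebras $\fsl(1|n)^{(1)}$}, Comm. Math. Phys. {\bf 364} (2018).

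\bibitem[GrS]{GrS} C.~Gruson, V.~Serganova, {\em Cohomology of generalized
supergrassmannians and character formulae for basic classical Lie
superalgebras}, Proc. London Math. Soc. {\bf 101} (2010).

\bibitem[KK]{KK} V.~G.~Kac, D.~A.~Kazhdan, {\em Structure of representations
with highest weight of infinite-dimensional Lie algebras}, Adv. Math. {\bf 34}
(1979), 97--108.

\bibitem[KW1]{KW1} V.~G.~Kac, M.~Wakimoto, {\em Integrable highest weight
modules over affine superalgebras and number theory}, Progr. Math. {\bf 123},
Birkh\"auser, 1994, 415--456.

\bibitem[KW2]{KW2} V.~G.~Kac, M.~Wakimoto, {\em Integrable highest weight
modules over affine superalgebras and Appell's function}, Comm. Math. Phys.
{\bf 215} (2001), 631--682.

\bibitem[KW3]{KW3} V.~G.~Kac, M.~Wakimoto, {\em Representations of affine
superalgebras and mock theta functions III}, Izv. Math. {\bf 80} (2016),
693--750.

\bibitem[R]{R} S.~Reif, {\em Denominator identity for twisted affine Lie
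superalgebras}, Int. Math. Res. Not. (2014).

\bibitem[S]{S} V.~Serganova, {\em Kac-Moody superalgebras and integrability},
in: Developments and trends in infinite-dimensional Lie theory, Progr. Math.
{\bf 288}, Birkh\"auser, 2011, 169--218.

\bibitem[V]{V} D.~A.~Vogan, {\em Unitarizability of certain series of
representations}, Ann. of Math. {\bf 120} (1984), 141--187.

\end{thebibliography}
\end{document}
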